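# The Price of Privacy for Arbitrary Hypotheses About a Multivariate Normal Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of observations needed for a differentially private test is known when both hypotheses are simple. For composite hypotheses it has been worked out one problem at a time. We determine it, up to a squared logarithm, for every pair of hypotheses about a multivariate normal law. The mean, the covariance and the dimension are unrestricted. If $m(t)$ observations are needed to test without privacy at error $e^{-t}$, then the sample size for $\varepsilon$-private testing is essentially
$$\frac1\varepsilon+\inf_{t\ge2}\Big\{m(t)+\frac1{\varepsilon^2t}\Big\}.$$

The proof rests on a new sampling theorem for sets of subspaces, which builds on the theorem of Klartag and Regev for subsets of the sphere.

We apply the results to Hotelling's problem with an arbitrary unknown covariance. We also find the exact private detection boundary for sparse means with unknown variances. It is a rescaled copy of the nonprivate boundary, and a private version of higher criticism attains it.

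## 1. Introduction

A statistician has designed a test that needs $m$ patient records. She then learns that its verdict may be published only if it is $\varepsilon$-differentially private [8]. There is a standard remedy [20]: run the test on about $1/\varepsilon$ disjoint batches and publish a noisy majority vote. This multiplies the sample size by $1/\varepsilon$, and for some hypotheses nothing better is possible [5].

For normal data she can hope for more. Consider three tasks:

- *Comparing a mean with a standard.* Many correlated measurements are taken on each subject, and nothing is known about their covariance.
- *Testing a dependence structure.* The hypothesis concerns the covariance itself. It may say that two blocks of variables are independent, or that a graphical model holds.
- *Screening many variables.* A few variables may have slightly raised means, and each variable has its own unknown variance.

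Must she develop a separate private theory for each task? We show that she need not. It is enough to know how the *nonprivate* sample size grows as the permitted error shrinks.

### 1.1. The model, and the sample size formula

Let $\mathcal P_0,\mathcal P_1$ be nonempty sets of normal laws on $\mathbb R^d$. Singular covariances are allowed. We observe $n$ independent vectors with common law $P$, arranged as the rows of $X\in\mathbb R^{n\times d}$, and test
$$H_0:P\in\mathcal P_0\qquad\text{against}\qquad H_1:P\in\mathcal P_1.$$

A test is a Borel function $g:\mathbb R^{n\times d}\to[0,1]$, the probability of rejection. Its *error* is the larger of $\sup_{\mathcal P_0}Eg$ and $\sup_{\mathcal P_1}E(1-g)$. It is *$(\varepsilon,\delta)$-private* if
$$g(x)\le e^\varepsilon g(x')+\delta,\qquad 1-g(x)\le e^\varepsilon(1-g(x'))+\delta$$
for all arrays $x,x'$ that differ in one row. When $\delta=0$ we call it *$\varepsilon$-private*.

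Let $m(t)$ be the least sample size at which some test has error at most $e^{-t}$. Let $n(\varepsilon)$ be the least sample size at which some $\varepsilon$-private test has error at most $1/3$. Put
$$\Psi(\varepsilon)=\frac1\varepsilon+\inf_{t\ge2}\Big\{m(t)+\frac1{\varepsilon^2t}\Big\}.\tag{1.1}$$
The letters $c,C$ denote positive constants, absolute unless a dependence is indicated.

**Theorem 1.1.** *For all $d$, all $\mathcal P_0,\mathcal P_1$ and $0<\varepsilon\le1$,*
$$c\,\Psi(\varepsilon)\le n(\varepsilon)\le C\,\Psi(\varepsilon)\log^2\big(2+\varepsilon\Psi(\varepsilon)\big).$$
*The lower bound also holds for $(\varepsilon,\delta)$-private tests with $\delta\le\varepsilon$. The upper bound holds in the finer form*
$$n(\varepsilon)\le C\Big\{m(t)+\frac1\varepsilon+\frac{\log^2(2+1/(\varepsilon t))}{\varepsilon^2t}\Big\},\qquad t\ge2.\tag{1.2}$$

Roughly, an $\varepsilon$-private test on $n\gg1/\varepsilon$ observations is as hard to obtain as an ordinary test with error $\exp\{-2-1/(n\varepsilon^2)\}$. Even the crudest bound on $m(t)$ improves on the batch method.

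**Corollary 1.2.** *With $m_0=m(2)$, we have $n(\varepsilon)\le C\{m_0+\varepsilon^{-1}\sqrt{m_0}\log(2+m_0)\}$.*

So in every normal problem, privacy costs only a constant factor once $\varepsilon\ge\log(2+m_0)/\sqrt{m_0}$.

### 1.2. Converting a given test

The upper bound comes from a conversion that applies to any test. It can work with an arbitrarily small proportion of extra observations, which matters when we want exact constants.

**Theorem 1.3.** *For each $0<\gamma\le1$ there is $C_\gamma\ge1$ with the following property. Suppose some test on $m$ observations has error at most $e^{-t}$. Let $n\ge(1+\gamma)m$ and $\tau=\min(t,n)$, and let the integer $1\le k\le n$ satisfy*
$$\tau\ge C_\gamma,\qquad k\log(en/k)\le\sqrt{n\tau}/C_\gamma.\tag{1.3}$$
*Then for each $\varepsilon>0$ there is an $\varepsilon$-private test on $n$ observations with error at most $e^{-\tau/C_\gamma}+e^{-\varepsilon k/2}$.*

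The private test examines every subsample obtained by deleting $k$ rows. On each subsample it averages the original test over random orthogonal mixtures of the remaining rows. It then asks how many rows must be set aside before all the subsamples agree to accept.

### 1.3. How misleading can the worst subsample be?

We need all $\binom nk$ subsamples to give the right answer at once. Bonferroni's inequality guarantees this when $t$ exceeds about $D=k\log(en/k)$. Condition (1.3) asks only for about $D^2/n$.

The gain comes from geometry. Deleting $k$ rows restricts us to a subspace $W\subset\mathbb R^n$ of codimension $k$. The law of a normal sample is invariant under rotations fixing the constant vector, so $W$ is almost uniformly oriented relative to the data. Choosing the worst subsample biases $W$ by an entropy of order $D$. The next theorem shows that most of this bias disappears on passing to a random subspace of $W$.

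Write $G(n,\ell)$ for the set of $\ell$-dimensional subspaces of $\mathbb R^n$. Densities and relative entropies on it refer to the uniform probability measure.

**Theorem 1.4.** *For each $0<\eta<1$ there are $c_\eta\in(0,\eta]$ and $C_\eta$ with the following property. Let*
$$1\le\ell\le(1-\eta)n,\qquad 1\le k\le D,\qquad\sqrt n\le D\le c_\eta n.$$
*Let $W\in G(n,n-k)$ have a density bounded by $e^D$. Given $W$, let $V$ be a uniform $\ell$-dimensional subspace of $W$. Then the relative entropy of $V$ is at most $C_\eta D^2/n$.*

No regularity of the density is assumed. This is why Theorem 1.1 needs no bounds on the mean or on the eigenvalues of the covariance.

### 1.4. Two examples

#### 1.4.1. Hotelling's problem

Let $\Sigma$ be an arbitrary unknown positive definite matrix, and consider
$$H_0:\mu=0,\qquad H_1:\mu^\top\Sigma^{-1}\mu\ge\alpha^2,\qquad0<\alpha\le1.\tag{1.4}$$
Narayanan [19] solved the private problem up to logarithms when $\Sigma$ is known. For unknown $\Sigma$ his results assume a bound on its norm and use Euclidean separation. He notes that they do not extend to the separation in (1.4).

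**Theorem 1.5.** *For problem (1.4) and $0<\varepsilon\le1$, we have $cM\le n(\varepsilon)\le CM\log^2(2+\varepsilon M)$, where*
$$M=d+\frac{\sqrt d}{\alpha^2}+\frac{d^{1/3}}{\alpha^{4/3}\varepsilon^{2/3}}+\frac1{\alpha\varepsilon}.$$

For fixed $\alpha$, this says that $M$ has order $d+1/\varepsilon$. The dimension and the privacy cost add; they do not multiply.

#### 1.4.2. Sparse means

Let $d\to\infty$, with $n$ and $\varepsilon\in(0,1]$ depending on $d$. Assume
$$n\varepsilon\to\infty,\qquad\log d=o(n),\qquad\log n=d^{o(1)},\qquad1+\frac1{n\varepsilon^2}=d^{\kappa+o(1)},\tag{1.5}$$
where $0\le\kappa<1$. The covariance is diagonal, with unknown entries $\sigma_j^2>0$. Under $H_0$ all means vanish. Under $H_1$ all means are nonnegative, and at least $d^{1-\beta}$ of them satisfy
$$\mu_j\ge\sigma_j\sqrt{2r\log d/n}.$$

Put $b=1-\kappa$, and define
$$\rho_\kappa(\beta)=\begin{cases}\beta-b/2,&b/2<\beta\le3b/4,\\[2pt](\sqrt b-\sqrt{b-\beta})^2,&3b/4<\beta<b.\end{cases}$$
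The function $\rho_0$ is Ingster's nonprivate detection boundary [13], which Donoho and Jin [7] showed is attained by higher criticism.

**Theorem 1.6.** *Assume (1.5), and fix $\beta\in(b/2,b)$ and $r>0$.*

*(i) If $r>\rho_\kappa(\beta)$, there are $\varepsilon$-private tests with error tending to $0$.*

*(ii) If $r<\rho_\kappa(\beta)$, then for any $(\varepsilon,\delta)$-private tests with $\delta\le\varepsilon$, the sum of the two worst-case error probabilities has lower limit at least $1$. This holds even if the variances are known.*

Note that $\rho_\kappa(\beta)=b\rho_0(\beta/b)$. The boundary is that of a nonprivate problem in which only $d^{1-\kappa}$ of the variables are seen.

### 1.5. Relation to earlier work

Canonne, Kamath, McMillan, Smith and Ullman [5] found the private sample complexity for every pair of simple hypotheses. Composite problems have been treated individually, including discrete identity testing [1] and normal mean testing [6, 19]. Hung [12] gives rates for sparse mean testing with sub-Gaussian data, up to logarithmic factors. Jacobsen et al. [14] study private e-values for simple hypotheses and name the composite case as a next step.

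Our lower bound is the familiar argument that privacy forces concentration; compare [1, 10]. The final step of our construction uses the inverse sensitivity idea [2], in the subset form found in [17, 21]. Those black-box methods need the underlying procedure to be accurate on all the subsets they examine. Our contribution is to show that for normal data this follows from the weak condition (1.3).

Orthogonal mixing of normal observations is classical; see [16]. The proof of Theorem 1.4 uses the equator theorem of Klartag and Regev [15] and adapts their iteration over hyperplanes. Their results sample sets of *points*, whereas we sample sets of subspaces whose dimension is proportional to $n$.

### 1.6. Contents

Section 2 derives Theorems 1.3 and 1.1 from Theorem 1.4, which is proved in Section 3. Section 4 states the limits of the results. The Appendix proves Corollary 1.2 and Theorems 1.5 and 1.6.

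## 2. Main results

### 2.1. Proof of Theorem 1.3

We first put Theorem 1.4 in the form we need. For a function $F$ on $G(n,\ell)$, let $\bar F(W)$ be its average over the $\ell$-dimensional subspaces of $W$.

**Lemma 2.1.** *For each $\eta\in(0,1)$ there is $c_*\in(0,c_\eta]$ with the following property. Let $\ell\le(1-\eta)n$, $c_*^{-2}\le u\le n$, $D=c_*\sqrt{nu}$ and $1\le K\le D$. If $F:G(n,\ell)\to[0,1]$ has mean at most $e^{-u}$, then*
$$B=\{W\in G(n,n-K):\bar F(W)\ge1/4\}$$
*has measure at most $e^{-D}$.*

*Proof.* Take $c_*\le\min(c_\eta,1/3)$ with $C_\eta c_*^2\le1/8$. Suppose $B$ has larger measure. Draw $W$ uniformly from $B$, and then $V$ uniformly in $W$. By Theorem 1.4, $V$ has relative entropy at most $u/8$. The entropy inequality and the bound $e^{uF}\le1+e^uF$ give
$$u/4\le u\,EF(V)\le u/8+\log\int e^{uF}\le u/8+\log2.$$
This is false because $u\ge9$. ∎

Now let $g_0$ be the given test. Put $\eta=\gamma/4$ and $\ell=\lfloor(1-\eta)n\rfloor$. Since $m\le(1-\gamma/2)n$ and $n\ge C_\gamma$, we may assume $\ell\ge m+1$.

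**Step 1: a test attached to each subspace.** Write $\mathbf1$ for a vector of ones and $\Pi_V$ for orthogonal projection onto $V$. For $V\in G(n,\ell)$, let $\mathcal A(V)$ be the set of $m\times n$ matrices $A$ with rows in $V$ such that
$$AA^\top=I_m,\qquad A\mathbf1=\mathbf1.$$
For any such $A$, the matrix $AX$ is exactly a sample of size $m$ from $P$.

Suppose $|\Pi_V\mathbf1|^2\ge m$. Then $\mathcal A(V)$ is nonempty. Indeed, choose a unit vector $v_1\in V$ with $\langle v_1,\mathbf1\rangle=\sqrt m$, and orthonormal $v_2,\dots,v_m\in V$ perpendicular to $v_1$ and $\mathbf1$. Multiply the matrix with these rows on the left by an orthogonal matrix whose first column is $\mathbf1/\sqrt m$.

The inner products among the rows of $A$ and $\Pi_V\mathbf1$ are prescribed. Hence $\mathcal A(V)$ is a single orbit of the orthogonal maps of $V$ fixing $\Pi_V\mathbf1$, and it carries a uniform law. Let $\phi(x,V)$ be the average of $g_0(Ax)$ under that law. If $|\Pi_V\mathbf1|^2<m$, put $\phi(x,V)=1/2$.

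Let $\mathcal O$ be the group of orthogonal matrices fixing $\mathbf1$. The function $\phi(x,V)$ depends on $x$ only through $\Pi_Vx$, and
$$\phi(Ox,OV)=\phi(x,V),\qquad O\in\mathcal O.\tag{2.1}$$

For a set $J$ of $k$ row indices, let $W_J$ be the space of vectors vanishing on $J$. Define $\psi_J(x)$ to be the average of $\phi(x,V)$ over $V\subset W_J$. It does not depend on the rows in $J$.

**Step 2: the average error is small.** Fix $P\in\mathcal P_0\cup\mathcal P_1$. Put $F_x(V)=\phi(x,V)$ if $P\in\mathcal P_0$, and $F_x(V)=1-\phi(x,V)$ otherwise. Let $p(x)$ be the mean of $F_x$ over $G(n,\ell)$.

For uniform $V$, the variable $|\Pi_V\mathbf1|^2/n$ has the $\mathrm{Beta}(\ell/2,(n-\ell)/2)$ law. By concentration on the sphere, it falls below $m/n$ with probability at most $2e^{-c\gamma^2n}$. Thus, for some $a=a(\gamma)\in(0,1]$ and sufficiently large $C_\gamma$,
$$Ep(X)\le e^{-t}+2e^{-c\gamma^2n}\le e^{-2a\tau}.$$
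With $u=a\tau$, Markov's inequality gives
$$P\{p(X)>e^{-u}\}\le e^{-u}.\tag{2.2}$$

Put $D=c_*\sqrt{nu}$. For sufficiently large $C_\gamma$, condition (1.3) gives
$$u\ge c_*^{-2},\qquad k\log(en/k)\le D/3.\tag{2.3}$$
In particular $k+2\le D\le n-\ell$, so the subspaces used here and below have dimension at least $\ell$.

**Step 3: all subsamples are right.** Call $J$ *wrong for $x$* if $\bar F_x(W_J)\ge1/2$. Let $O$ be uniform on $\mathcal O$ and independent of $X$. Then $OX$ has the same law as $X$. So fix $x$ with $p(x)\le e^{-u}$, and consider the probability that a given $J$ is wrong for $Ox$. By (2.1), this is the probability that $\bar F_x(O^\top W_J)\ge1/2$.

The subspace $O^\top W_J$ has no density, because its angle with $\mathbf1$ is fixed. We therefore pass to a uniform subspace $W'\subset O^\top W_J$ of relative codimension two.

The law of $W'$ is invariant under $\mathcal O$. The orbits of $\mathcal O$ on $G(n,n-k-2)$ are the level sets of
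$$y=|\Pi_{(W')^\perp}\mathbf1|^2/n.$$
Hence the density of $W'$ is the ratio of the density of $y$ to its density for a uniform subspace.

Put $\nu=(n-k-2)/2$. For a uniform subspace, $y\sim\mathrm{Beta}(k/2+1,\nu)$. For $W'$, we have $y=k/n+(1-k/n)Y$ with $Y\sim\mathrm{Beta}(1,\nu)$. The ratio vanishes for $y<k/n$. For $y\ge k/n$ it equals
$$\frac{\nu\,\mathrm B(k/2+1,\nu)}{y^{k/2}(1-k/n)^\nu}\le(en/k)^{k/2}.\tag{2.4}$$
Here we used $\nu\,\mathrm B(k/2+1,\nu)=EY^{k/2}\le1$ and $(1-k/n)^{-(n-k)}\le e^k$.

Let $B$ be the set in Lemma 2.1, with $F=F_x$ and $K=k+2$. We have
$$\bar F_x(O^\top W_J)=E[\bar F_x(W')\mid O].$$
If this is at least $1/2$, then $P(W'\in B\mid O)\ge1/3$. By (2.4) and Lemma 2.1, $J$ is wrong for $Ox$ with probability at most $3(en/k)^{k/2}e^{-D}$.

Sum over the at most $(en/k)^k$ sets $J$, and use (2.2) and (2.3). Since $D\ge c_*u$, for sufficiently large $C_\gamma$ we obtain
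$$P\{\text{some }J\text{ is wrong for }X\}\le e^{-u}+3e^{-D/2}\le e^{-\tau/C_\gamma}.\tag{2.5}$$

**Step 4: the private test.** Define
$$T(x)=\min\big\{|I|:\ \psi_J(x)<1/2\text{ for every }k\text{-element set }J\supset I\big\}.$$
Any set $I$ of size $k+1$ qualifies vacuously, so $T\le k+1$.

Suppose $x'$ differs from $x$ only in row $i$. If $I$ qualifies for $x$, then $I\cup\{i\}$ qualifies for $x'$. Thus $|T(x)-T(x')|\le1$, and the test
$$g(x)=\big[1+\exp\{-\varepsilon(T(x)-k/2)\}\big]^{-1}$$
is $\varepsilon$-private.

Outside the event in (2.5), $T=0$ under $H_0$ and $T=k+1$ under $H_1$. The test then errs with conditional probability at most $e^{-\varepsilon k/2}$. ∎

### 2.2. Proof of Theorem 1.1

**Lower bound.** Let $g$ be $(\varepsilon,\delta)$-private, with $\delta\le\varepsilon$. Adding one privacy inequality to the other, with $x$ and $x'$ interchanged, gives
$$|g(x)-g(x')|\le\tanh(\varepsilon/2)+\delta\le2\varepsilon$$
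for neighboring arrays. By the bounded differences inequality [18], under any $P$,
$$P\{\pm(g-Eg)\ge y\}\le\exp\{-y^2/(2n\varepsilon^2)\},\qquad y>0.\tag{2.6}$$

Suppose $g$ has error at most $1/3$. Its range has length at least $1/3$, so $n\ge1/(6\varepsilon)$. By (2.6), the test $\mathbb 1\{g\ge1/2\}$ has error at most $e^{-t_0}$, where $t_0=1/(72n\varepsilon^2)$.

If $t_0\ge2$, then $m(t_0)+1/(\varepsilon^2t_0)\le73n$. If $t_0<2$, then $1/(2\varepsilon^2)<72n$, and a majority vote over 37 repetitions gives $m(2)\le37n$. In both cases $\Psi(\varepsilon)\le Cn$.

**Upper bound.** Fix $t\ge2$. For odd $R$, a majority vote over $R$ repetitions of a test with error $e^{-t}$ has error at most $(4e^{-t})^{R/2}\le e^{-Rt/7}$. Thus
$$m(Rt/7)\le R\,m(t).\tag{2.7}$$

Let $C_1$ be the constant of Theorem 1.3 for $\gamma=1$. Fix an odd $R\ge7C_1$, and put $k=\lceil4/\varepsilon\rceil$. We apply that theorem to the repeated test, whose exponent $Rt/7$ is at least $\max(t,2C_1)$. Writing $y=n/k$, it suffices to have
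$$n\ge2Rm(t),\qquad n\ge2C_1,\qquad\frac y{\log(ey)}\ge C_1,\qquad\frac y{\log^2(ey)}\ge C_1^2\frac kt.$$
The resulting error is at most $2e^{-2}<1/3$.

The last three conditions hold when $y\ge C\{1+(k/t)\log^2(2+k/t)\}$. This proves (1.2). Finally, choose $t$ within a factor two of the infimum in (1.1). Then $1/(\varepsilon t)\le2\varepsilon\Psi(\varepsilon)$, which gives the stated upper bound. ∎

## 3. Sampling by subspaces

Let $\sigma$ be the uniform probability measure on $S^{N-1}$, and let $\sigma_W$ be that on the unit sphere of a subspace $W$. We use two published results, for a Borel set $A\subset S^{N-1}$ of positive measure.

*The equator theorem* ([15], Theorem 5.1). There are absolute constants $c_0,C_0>0$ such that, for a uniform hyperplane $H$ and $0<y<1$,
$$P\Big\{\Big|\frac{\sigma_H(A)}{\sigma(A)}-1\Big|\ge y\Big\}\le C_0\exp\Big\{-\frac{c_0Ny}{\log(2/\sigma(A))}\Big\}.\tag{3.1}$$

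*The Busemann–Straus–Grinberg inequality* ([4, 11]; see [9] for Borel sets). Applied to the cone $\{sx:x\in A,\ 0\le s\le1\}$, it states that for $1\le j<N$,
$$\int_{G(N,j)}\sigma_W(A)^N\,dW\le\sigma(A)^j.\tag{3.2}$$

### 3.1. One random direction

**Lemma 3.1.** *There are absolute constants $c,C$ with the following property. Let $1\le k\le D$ and $\sqrt N\le D\le cN$. Let $W\in G(N,N-k)$ have density $f\le e^D$, and let $x$ be uniform on the unit sphere of $W$. Then $x$ has a density $h$ with respect to $\sigma$, and*
$$\int h\log h\,d\sigma\le\int(h-1)^2\,d\sigma\le CD^2/N^2.$$

*Proof.* For every Borel set $A$,
$$P(x\in A)=\int f(W)\sigma_W(A)\,dW\le e^D\sigma(A),$$
so $h$ exists. The first inequality follows from $\log h\le h-1$. For the second, put $\theta=D/N$, which we may take to be small. We bound the two tails of $h$ separately.

**The upper tail.** Since $\int f=1$, we have $\|f\|_{N/(N-1)}\le e^\theta$. Hölder's inequality and (3.2) give
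$$\int_Ah\,d\sigma\le e^\theta\sigma(A)^{1-k/N}.$$
Take $A=\{h\ge1+y\}$. Because $k/N\le\theta$, we get $\sigma(A)^\theta\le e^\theta/(1+y)$. Therefore
$$\int(h-1)_+^2\,d\sigma\le2e\int_0^\infty y(1+y)^{-1/\theta}dy=\frac{2e\theta^2}{(1-\theta)(1-2\theta)}.\tag{3.3}$$

**The lower tail.** Put $C_2=12\{2+\log(1+C_0)\}/c_0$. Suppose
$$\sigma(A)\ge e^{-u},\qquad1\le u\le1/(2C_2\theta).$$
We claim that for a *uniform* subspace $W$ of codimension $k$,
$$P\{\sigma_W(A)<(1-C_2u\theta)\sigma(A)\}\le e^{-2D}.\tag{3.4}$$

Generate $W$ through a chain $\mathbb R^N=W_0\supset\dots\supset W_k=W$, taking a uniform hyperplane at each step. Put $a_i=\sigma_{W_i}(A)$. Define $\xi_i=(1-a_i/a_{i-1})_+$ if $a_{i-1}\ge a_0/2$, and $\xi_i=0$ otherwise.

All the spaces have dimension at least $N/2$. Also, $\log(2/a_{i-1})\le3u$ whenever $a_{i-1}\ge a_0/2$. With $\lambda=c_0N/(12u)$, inequality (3.1) therefore gives
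$$P(\xi_i\ge y\mid W_0,\dots,W_{i-1})\le C_0e^{-2\lambda y},\qquad0<y<1.$$
As $\xi_i\le1$, the conditional mean of $e^{\lambda\xi_i}$ is at most $1+C_0$. Hence, except with probability $e^{-2D}$,
$$\sum_{i=1}^k\xi_i\le\frac{2D+k\log(1+C_0)}\lambda\le C_2u\theta\le\frac12.$$
On this event, induction gives $a_i\ge a_0(1-\sum_{j\le i}\xi_j)\ge a_0/2$ for every $i$. This proves (3.4).

Under the density $f$, the event in (3.4) has probability at most $e^{-D}$. Moreover $e^{-D}\le\theta$, since $D\ge\sqrt N$. Thus
$$\int_Ah\,d\sigma\ge\{1-(C_2+1)u\theta\}\sigma(A).$$
The set $A=\{h\le1-(C_2+2)u\theta\}$ cannot satisfy this inequality if it has positive measure. Its measure is therefore less than $e^{-u}$, for every $u$ in the stated range. Integrating this tail bound and using $1-h\le1$, we obtain
$$\int(1-h)_+^2\,d\sigma\le C\theta^2+e^{-1/(2C_2\theta)}\le C'\theta^2.$$
Together with (3.3), this proves the lemma. ∎

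### 3.2. Proof of Theorem 1.4

Generate $V$ as the span of $x_1,\dots,x_\ell$, where $x_{j+1}$ is uniform on the unit sphere of $W\cap E_j$ and $E_j=\{x_1,\dots,x_j\}^\perp$. Let $Q$ be the joint law when $W$ has the given density $f$. Let $Q_0$ be the joint law when $W$ is uniform.

By data processing and the chain rule, the relative entropy of $V$ is at most $\sum_{j=0}^{\ell-1}E_Q\Delta_j$. Here $\Delta_j$ is the conditional relative entropy of $x_{j+1}$, given its predecessors, with respect to the uniform law on the sphere of $E_j$.

Put $f_j=E_{Q_0}[f(W)\mid x_1,\dots,x_j]$. This is the density of $(x_1,\dots,x_j)$ under $Q$ relative to $Q_0$. Given these vectors, $W\cap E_j$ is uniform of codimension $k$ in $E_j$ under $Q_0$. Under $Q$ its conditional density is at most $e^D/f_j$.

If $f_j\ge e^{-D}$, apply Lemma 3.1 in dimension $n-j\ge\eta n$, with $2D$ in place of $D$. This is permitted for small $c_\eta$, and gives
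$$\Delta_j\le CD^2/(\eta n)^2.$$

Otherwise use the trivial bound $\Delta_j\le D+\log(1/f_j)$. The function $y\{D+\log(1/y)\}$ increases on $(0,e^{-D}]$, so
$$E_Q[\Delta_j;f_j<e^{-D}]\le E_{Q_0}\big[f_j\{D+\log(1/f_j)\};f_j<e^{-D}\big]\le2De^{-D}.$$

The sum is at most $CD^2/(\eta^2n)+2nDe^{-D}$. Since $n\le D^2$, its second term is bounded by an absolute constant, and hence by $CD^2/n$. ∎

## 4. Limits of the results

Theorem 1.1 leaves a logarithmic gap. It enters in Step 3, where we pay for the number of subsamples. We have not determined whether $n(\varepsilon)$ is always of the exact order $\Psi(\varepsilon)$. The gap does not affect the boundary in Theorem 1.6.

The construction examines $\binom nk$ subsamples, and we make no claim of computational efficiency.

Privacy holds for all data arrays, but the error guarantee uses normality. Some such assumption is needed. For $\mathrm{Bernoulli}(0)$ against $\mathrm{Bernoulli}(p)$, the nonprivate sample size has order $1/p$ and the private one has order $1/(p\varepsilon)$ [5]. Corollary 1.2 fails for that pair.

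## Appendix: Proofs

### A.1. Proof of Corollary 1.2

By (2.7), $m(t)\le Ctm_0$. Put $L=\log(2+m_0)$ and $t=\max\{2,L/(\varepsilon\sqrt{m_0})\}$. Then $\log(2+1/(\varepsilon t))\le L$, so every term in (1.2) is at most $C(m_0+L\sqrt{m_0}/\varepsilon)$. ∎

### A.2. Proof of Theorem 1.5

We show that, up to absolute constants,
$$m(t)\asymp d+\frac{\sqrt{dt}+t}{\alpha^2},\qquad t\ge2.\tag{A.1}$$

**Upper bound.** With $m>d$ observations, Hotelling's statistic is a fixed multiple of $U/V$. Here $U\sim\chi_d^2(\lambda)$ and $V\sim\chi^2_\nu$ are independent, $\nu=m-d$, and $\lambda=m\mu^\top\Sigma^{-1}\mu$. By [3], Lemma 8.1, each of the events
$$U\ge d+\lambda+2\sqrt{(d+2\lambda)x}+2x,\qquad U\le d+\lambda-2\sqrt{(d+2\lambda)x}$$
has probability at most $e^{-x}$. The corresponding bounds hold for $V$.

Take $x=t+1$ and $\nu\ge C(d+x)$. The relevant one-sided deviations of $V/\nu$ from $1$ are at most $4\sqrt{x/\nu}\le1/4$, and $d\sqrt{x/\nu}\le\sqrt{dx}$. Thus, except with probability $e^{-t}$ in each case,
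$$\nu U/V\le d+C(\sqrt{dx}+x)\quad\text{under }H_0,$$
$$\nu U/V\ge d+\lambda/2-C(\sqrt{dx}+x)\quad\text{under }H_1.$$
These ranges are disjoint when $m\alpha^2\ge C'(\sqrt{dt}+t)$.

**Lower bound.** Take $\Sigma=I$, and let $\mu$ have independent coordinates equal to $\pm\alpha/\sqrt d$ with equal probability. The mixture likelihood ratio $L$ satisfies
$$E_0L^2=\cosh^d(m\alpha^2/d)\le\exp\min\{m^2\alpha^4/(2d),\ m\alpha^2\}.$$
If a test has error at most $e^{-t}$, the Cauchy–Schwarz inequality gives $E_0L^2\ge e^t(1-e^{-t})^2\ge e^{t/2}$. Hence $m\ge c(\sqrt{dt}+t)/\alpha^2$.

To see that $m\ge d$, let each observation be $(Y,\langle v,Y\rangle+s+Z)$, where $Y\sim N(0,I_{d-1})$ and $Z\sim N(0,1)$ are independent. Then $\mu^\top\Sigma^{-1}\mu=s^2$ for every $v$. Give $v$ the prior $N(0,\omega^2I)$.

Let $\mathbf Y$ be the first $d-1$ columns of the data. Given $\mathbf Y$, the last column has law
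$$N(s\mathbf1,\ I+\omega^2\mathbf Y\mathbf Y^\top).$$
If $m<d$, the matrix $\mathbf Y\mathbf Y^\top$ is almost surely invertible. The total variation distance between the mixtures with $s=0$ and $s=\alpha$ then tends to zero as $\omega\to\infty$. This proves (A.1).

Substitute (A.1) in (1.1). The weighted arithmetic–geometric mean inequality gives $\Psi\ge cM$. The choice
$$t=\max\big\{2,\ \min\big((\alpha/\varepsilon)^{4/3}d^{-1/3},\ \alpha/\varepsilon\big)\big\}$$
gives $\Psi\le CM$. Theorem 1.1 completes the proof. ∎

### A.3. Proof of Theorem 1.6(i)

Choose $\gamma\in(0,1]$ and $r'$ with $r/(1+\gamma)>r'>\rho_\kappa(\beta)$. Put
$$m=\lfloor n/(1+\gamma)\rfloor,\qquad t=\Big(1+\frac1{n\varepsilon^2}\Big)\log^5(nd)=d^{\kappa+o(1)}.$$

From $m$ observations compute the $d$ one-sided Student $p$-values. Let $N_p$ count those that are at most $p$. Following [7], form the higher criticism statistic
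$$\mathrm{HC}=\max_p\frac{N_p-dp}{\sqrt{dp}},$$
where we restrict $p$ to the values $1/2,1/4,\dots$ with $dp\ge t$. Reject when $\mathrm{HC}\ge\sqrt t$. We show that this test has error at most $e^{-t/8}$ for large $d$.

Under $H_0$, $N_p$ is $\mathrm{Binomial}(d,p)$. Chernoff's bound gives a rejection probability of at most $e^{-t/3}\log_2d\le e^{-t/8}$.

Under $H_1$ we choose a level as in [7]. There is $q\in(0,b)$ such that
$$\frac{b+q}2-\beta-(\sqrt q-\sqrt{r'})_+^2>0.\tag{A.2}$$
If $r'<b/4$, take $q=4r'$ and use $\rho_\kappa(\beta)\ge\beta-b/2$. If $r'\ge b/4$, then $r'>(\sqrt b-\sqrt{b-\beta})^2$ on either branch of the boundary, and any $q$ close enough to $b$ will do.

Take the dyadic level $p\in(d^{-q}/2,d^{-q}]$. It satisfies $dp\ge t$ for large $d$. Let $z$ be the upper $p$-quantile of Student's law with $\nu=m-1$ degrees of freedom. Write this law as that of $Z/S$, with $S^2\sim\chi_\nu^2/\nu$. Then
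$$p\le Ee^{-z^2S^2/2}=(1+z^2/\nu)^{-\nu/2},$$
so $z^2\le(2q+o(1))\log d$.

Since $P(S\le1)\ge1/2$, each of the specified signal coordinates is counted in $N_p$ with probability at least
$$\tfrac12P\{Z>z-\sqrt{2r'\log d}\}\ge d^{-(\sqrt q-\sqrt{r'})_+^2+o(1)}.$$
Every other coordinate is counted with probability at least $p$. By (A.2), the excess $\Delta=EN_p-dp$ satisfies $\Delta\ge2\sqrt{tdp}\ge2t$ for large $d$. The lower-tail Chernoff bound now gives
$$P\{N_p<dp+\sqrt{tdp}\}\le\exp\Big\{-\frac{\Delta^2}{8(dp+\Delta)}\Big\}\le e^{-t/8}.$$

Finally, take $k=\lceil\log(n\varepsilon)/\varepsilon\rceil$. Then
$$\varepsilon k\to\infty,\qquad k/n\to0,\qquad k^2\log^2(en/k)=o(nt).$$
Thus (1.3) holds with exponent $t/8$, and Theorem 1.3 gives private tests with error tending to zero. These tests depend on $(\beta,r)$ only through the choice of $\gamma$. ∎

### A.4. Proof of Theorem 1.6(ii)

Let all variances equal $1$, and put $a=\sqrt{2r\log d}$ and $w=2d^{-\beta}$. Independently set each mean to $a/\sqrt n$ with probability $w$, and to $0$ otherwise. The resulting law belongs to $H_1$ except with probability at most $\exp(-d^{1-\beta}/4)$.

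By sufficiency, each coordinate compares $N(0,1)$ with $(1-w)N(0,1)+wN(a,1)$. Put $L=e^{aZ-a^2/2}$, with $Z$ standard normal, and
$$H^2=E\big(\sqrt{1+w(L-1)}-1\big)^2.$$
Since $(\sqrt{1+y}-1)^2\le\min(y^2,|y|)$ for $y\ge-1$, for every $z$ we have
$$H^2\le w^2+w^2E[L^2;Z\le z]+wE[L;Z>z].$$

If $r<\beta-b/2$, take $z=\infty$ to get $H^2\le8d^{2r-2\beta}$.

Otherwise $\beta>3b/4$ and $b/4<r<b$. Take $z=\sqrt{2b\log d}$, so that $a<z<2a$. Put $\chi=\beta+(\sqrt b-\sqrt r)^2$, which exceeds $b$ because $r<\rho_\kappa(\beta)$. The normal tail bound gives
$$H^2\le4d^{-2\beta}+4d^{b-2\chi}+2d^{-\chi}.$$

In both cases $dH^2\le d^{\kappa-\zeta}$ for some $\zeta>0$ and all large $d$.

If $\kappa=0$, the null and the mixture merge in total variation, and the claim follows.

Now let $\kappa>0$. The Hellinger affinity of the null and the mixture is $(1-H^2/2)^d$. Every test between them has error probabilities summing to at least half its square, and hence to at least
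$$\tfrac12\exp(-2d^{\kappa-\zeta}).\tag{A.3}$$

Suppose that, along a subsequence, private tests $g$ have worst-case error probabilities summing to at most $1-s$, with $s>0$ fixed. Threshold $g$ midway between its null mean and its least mean under $H_1$. By (2.6), the new test has error at most $\exp\{-s^2/(8n\varepsilon^2)\}$. Its error probabilities for the null and the mixture therefore sum to at most
$$2\exp(-d^{\kappa+o(1)})+\exp(-d^{1-\beta}/4).$$
Since $1-\beta>\kappa$, this contradicts (A.3). ∎
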